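# Locking and exponentially long propagation of open-state solitons in a deformed DNA chain

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the perturbed sine-Gordon equation for base pair opening in a DNA chain that carries a longitudinal deformation wave of amplitude $\epsilon$. Earlier work treated a sinusoidal wave formally, to first order. Here the strain is any bounded analytic function, and the results are proved for the full nonlinear equation. Below an explicit energy barrier, the kink is locked to the wave for all time. Above the barrier, we construct a running kink and show that nearby solutions follow it, with exponentially small error, for times of order $\exp(\sigma/\sqrt\epsilon)$. The deformation need not decay at infinity. We obtain the velocity and width of the kink and find that the width does not remain constant.

## 1. Introduction

Transcription and replication require the two strands of DNA to separate locally. In the plane base rotator model of Yomosa [1] and of Takeno and Homma [2], the open region is a sine-Gordon kink. Xiao, Lin and Zhang [3] coupled this model to longitudinal vibrations of the strands. Vasumathi and Daniel [4] then applied a first-order multiple scale expansion to a sinusoidal deformation. They concluded that the kink is stable, changes its velocity and keeps its width. Their calculation has no error estimate and does not determine how long the kink keeps moving. A kink in a periodic medium can radiate and can be trapped, as formal and numerical studies show [5,6].

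Rigorous results on moving kinks cover rather short times. Stuart [7] treated a class of perturbations for times of order $1/\epsilon$. Mashkin [8] reached arbitrary algebraic accuracy for slow kinks under a localized force of size $\epsilon$, for times of order $\epsilon^{-1/2}$. The all-time results of [9,10,11] concern homogeneous media or stationary kinks.

Two works on other equations are closest to ours. Bambusi and Maspero [12] controlled the energy of a three-dimensional Schrödinger soliton for times $\epsilon^{-N}$, with $N$ arbitrary. They admit more general initial data than we do, but they need a rapidly decaying potential and dispersive estimates. Kristiansen and Wulff [13] constructed exponentially accurate slow manifolds for Hamiltonian systems with infinitely many fast modes. Their stability time corresponds to $1/\epsilon$ in our scaling.

In this paper we control a moving kink for times $\exp(\sigma/\sqrt\epsilon)$ in an arbitrary analytic deformation, periodic or not (Theorem 2). To our knowledge, this time scale has not been reached before for a moving soliton in an inhomogeneous medium on the line. A standard energy argument (Theorem 1) shows that our energy threshold is sharp. The main new step is a polynomial bound on the linearized flow that holds for exponentially long times and uses no dispersion.

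Section 2 sets out the model, and Section 3 treats locked kinks. Section 4 constructs the running kink, proves its stability and derives its parameters. Section 5 concludes.

## 2. Model and equations of motion

We start from the continuum equations of [4, Eq. (5)],

$$\Psi_{tt}-\Psi_{zz}+\sin\Psi=\epsilon\left[\beta(y_z\Psi_z)_z+\gamma y_z\sin\Psi\right],\qquad y_{tt}=c^2y_{zz}.\tag{1}$$

Here $\Psi$ is twice the rotation angle of a base and $y$ is the longitudinal displacement. The constants $\beta$ and $\gamma$ couple the strain to stacking and to hydrogen bonding. We take a travelling deformation $y=y(z-ct)$ with $0\le c<1$, and put

$$m=(1-c^2)^{-1/2},\qquad \lambda=mc,\qquad x=m(z-ct),\qquad y_z=g(x).$$

In the variables $(x,t)$ the equation is autonomous:

$$\Psi_{tt}-2\lambda\Psi_{tx}-(A\Psi_x)_x+B\sin\Psi=0,\qquad A=1+\epsilon\beta m^2g,\quad B=1-\epsilon\gamma g.\tag{2}$$

**We assume only that $g$ is real on the real axis, and bounded and holomorphic in a strip around it.** The deformation in [4] is $g=m\cos x$.

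Let $K(\zeta)=4\arctan e^\zeta$. The linear part of (2) generates a group on $H^1\times L^2$, and the nonlinearity is globally Lipschitz. Solutions with $(\Psi-K,\Psi_t)\in H^1\times L^2$ are therefore global. They conserve

$$E=\int\left[\tfrac12\Psi_t^2+\tfrac12A\Psi_x^2+B(1-\cos\Psi)\right]dx.\tag{3}$$

Antikinks are covered by the symmetry $\Psi\to-\Psi$.

We write $\mu=\sqrt\epsilon$, which is always assumed small. The norm $\|\cdot\|$ is that of $L^2$ in space, $(f_1,f_2)=\int f_1f_2$ is bilinear, and $\|f\|_{\rm e}^2=\|f\|_{H^1}^2+\|f_t\|^2$. Constants $C$ do not depend on $\epsilon$ or on time.

## 3. Solitons and locked open states

For $\epsilon=0$, Eq. (2) has the kinks

$$K\big(\Lambda(x-q_0-ut)\big),\qquad \Lambda=(1-2\lambda u-u^2)^{-1/2}.\tag{4}$$

Their energy is $8+4m^2u^2+O(u^3)$, and their laboratory velocity is $c+u/m$.

We have $K'=2\,\mathrm{sech}\,\zeta$ and $\|K'\|^2=8$. The operator $L=-\partial_\zeta^2+\cos K$ has spectrum $\{0\}\cup[1,\infty)$ and kernel spanned by $K'$. Let $P$ be the orthogonal projection onto $K'^\perp$, and put $H^k_\perp=PH^k$. Then $L$ is coercive on $H^1_\perp$ and is an isomorphism $H^{k+2}_\perp\to H^k_\perp$. Also $L(\zeta K')=-2K''$.

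A kink at rest at $x=q$ has energy $8+\epsilon V(q)$, where

$$V(q)=2\Gamma\int g(q+\zeta)\,\mathrm{sech}^2\zeta\,d\zeta,\qquad \Gamma=\beta m^2-\gamma.\tag{5}$$

This is the usual collective coordinate potential [5,6]. For $g=g_0\cos kx$,

$$V=V_0\cos kq,\qquad V_0=\frac{2\pi\Gamma g_0k}{\sinh(\pi k/2)}.\tag{6}$$

We now argue as in [9]. In a small fixed $H^1$ neighbourhood of the translates of $K$, the implicit function theorem gives a continuous decomposition $\Psi(q+\zeta)=K(\zeta)+f(\zeta)$ with $f\in H^1_\perp$. Expanding (3),

$$E=8+\epsilon V(q)+\tfrac12\|\Psi_t\|^2+\tfrac12(Lf,f)+O\big(\epsilon\|f\|_{H^1}+\|f\|_{H^1}^3\big).$$

Coercivity and Young's inequality give

$$\epsilon V(q)+C^{-1}\big(\|\Psi_t\|^2+\|f\|_{H^1}^2\big)\le E-8+C\epsilon^2.\tag{7}$$

If $E-8\le C\epsilon$, this bound and continuity in time prevent the solution from leaving the neighbourhood. We have proved the following.

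**Theorem 1.** *Fix $h\in\mathbb R$. Suppose that $E\le 8+\epsilon h$ and that $\Psi(\cdot,0)$ lies in a sufficiently small, $\epsilon$-independent $H^1$ neighbourhood of the translates of $K$. Then there is a continuous $q(t)$ such that, for all $t$,*

$$\|\Psi-K(\cdot-q(t))\|_{H^1}+\|\Psi_t\|\le C\sqrt\epsilon,\qquad V(q(t))\le h+C\epsilon.$$

In particular, a kink that starts between two points where $V>h+C\epsilon$ stays between them forever. Its mean laboratory velocity is then exactly $c$.

## 4. Effect of the deformation on a running open state

When $h>\sup V$, energy conservation does not decide the motion, since the kink could pass its kinetic energy to radiation and become trapped. From now on we fix $h>\sup V$ and a sign, and put

$$s_0(q)=\pm\frac{\sqrt{h-V(q)}}{2m}.$$

Choose $\rho>0$ so that, on $|\mathrm{Im}\,q|<4\rho$, the function $g$ is holomorphic with bounded derivatives, and $s_0$ and $1/s_0$ are holomorphic and bounded. All constants are uniform for $h$ in compact subsets of $(\sup V,\infty)$.

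### 4.1. A perturbation scheme to exponential order

We look for an approximate solution

$$\Psi_*(x,t)=U(\zeta,q)=K(\zeta)+\mu Z(\zeta,q),\qquad \zeta=x-q(t),\qquad \dot q=\mu s(q),\tag{8}$$

with $Z(\cdot,q)\in H^3_\perp$. The iteration on shrinking strips used below goes back to Neishtadt [14]; see also [13].

Put $d=\mu\partial_q$ and $\Phi=K'+\mu Z_\zeta-dZ$, so that $\partial_t\Psi_*=-\mu s\Phi$. Substituting (8) into (2) leaves the residual

$$\mathcal R=-\mu s(d-\mu\partial_\zeta)(s\Phi)+2\lambda\mu s\Phi_\zeta-(AU_\zeta)_\zeta+B\sin U,\tag{9}$$

where $A$ and $B$ are evaluated at $q+\zeta$. Let $E_*(q)$ be the energy of $\Psi_*$. With $Y=(s,Z)$, define

$$\mathcal F(q,\mu,Y,dY,d^2Y)=\left(\mu^{-1}P\mathcal R,\ \mu^{-2}(E_*-8)-h\right).$$

Regard $Y$, $dY$ and $d^2Y$ as independent elements of $\mathbb C\times H^3_\perp$. The negative powers of $\mu$ cancel because $K''=\sin K$. Hence $\mathcal F$ is holomorphic with values in $H^1_\perp\times\mathbb C$, and it is bounded on bounded sets, uniformly for $q$ in the strip. Moreover,

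$$\mathcal F(q,0,Y,0,0)=\left(LZ+2\lambda sK'',\ 4s^2+\tfrac12(LZ,Z)+V(q)-h\right).\tag{10}$$

Since $(-2K'',\zeta K')=8$ and $1+\lambda^2=m^2$, this vanishes at $Y_0=(s_0,\lambda s_0\zeta K')$. Its derivative there is

$$\mathcal J(q):\ (a,\ \lambda a\zeta K'+f)\longmapsto\left(Lf,\ 8m^2s_0a-2\lambda s_0(K'',f)\right).$$

This map is triangular, and its inverse is uniformly bounded. We iterate

$$Y_{j+1}=Y_j-\mathcal J^{-1}\mathcal F(q,\mu,Y_j,dY_j,d^2Y_j).\tag{11}$$

Let $M\ge1$ be a constant and $n=\lfloor\rho/(M\mu)\rfloor$. For $j\le n$, let $|\cdot|_j$ be the supremum norm on the strip $|\mathrm{Im}\,q|<3\rho-jM\mu$. Cauchy's estimate gives

$$|dY|_{j+1}+|d^2Y|_{j+1}\le 3M^{-1}|Y|_j.$$

We claim that $|Y_{j+1}-Y_j|_{j+1}\le C_1\mu2^{-j}$ for $j<n$. This holds for $j=0$, because $dY_0$ and $d^2Y_0$ are $O(\mu)$.

Suppose it holds for all smaller indices. On strip $j+1$, the arguments of $\mathcal F$ at steps $j-1$ and $j$ are then within $O(\mu)$ of $(Y_0,0,0)$. On the segment joining them, $\partial_Y\mathcal F=\mathcal J+O(\mu)$, and the other derivatives are bounded. Therefore

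$$|Y_{j+1}-Y_j|_{j+1}\le C(\mu+M^{-1})\,|Y_j-Y_{j-1}|_j.\tag{12}$$

Taking $M$ large and then $\mu$ small proves the claim.

We set $(s,Z)=Y_{n-1}$. It is real for real $q$, and periodic in $q$ if $g$ is periodic. On $|\mathrm{Im}\,q|<2\rho$ it satisfies $\mathcal F=O(2^{-n})$ and

$$|s-s_0|+\|Z-\lambda s_0\zeta K'\|_{H^3}\le C\mu.\tag{13}$$

It remains to bound the component of $\mathcal R$ along $K'$. Differentiating (3) along (8) gives $E_*'(q)=-(\mathcal R,\Phi)$, and this identity extends to complex $q$. On a slightly smaller strip, $E_*'=O(2^{-n})$ by Cauchy's estimate, and $(K',\Phi)=8+O(\mu)$. Hence $\|\mathcal R\|_{H^1}\le C2^{-n}$ there. One more Cauchy estimate gives, for real $q$,

$$\|\mathcal R\|_{H^1}+\|\mathcal R_q\|\le C2^{-n}\le r:=e^{-\sigma_0/\mu}.\tag{14}$$

The constant $\sigma_0>0$ will be decreased once below. We put $\sigma=\sigma_0/14$.

### 4.2. The linearized equation

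Consider real solutions of

$$\mathcal Lf:=f_{tt}-2\lambda f_{tx}-(Af_x)_x+B\cos\Psi_*\,f=F.\tag{15}$$

We shall prove that, for $1\le T\le e^{\sigma/\mu}$ and $0\le t\le T$,

$$\|f(t)\|_{\rm e}\le CT^6\Big(\|f(0)\|_{\rm e}+\sup_{[0,t]}\|F\|\Big).\tag{16}$$

Differentiating $\int(f_t^2+Af_x^2+f^2)\,dx$ in time gives

$$\|f(t)\|_{\rm e}\le C\|f(0)\|_{\rm e}+C\int_0^t\big(\|F\|+\|f\|\big)\,dt'.\tag{17}$$

It is thus enough to control the $L^2$ norm of $f$. We split $f$ according to its frequency in time. The low frequencies are controlled by the time-translation mode, and the high frequencies by the wave action. The use of exponential weights in frequency is adapted from [15] and from adiabatic theory [16,17].

**(a) Moving frame and frequency weights.** We pass to the coordinates $(\zeta,t)$, which changes $\|\cdot\|_{\rm e}$ to an equivalent norm. Put $u=\dot q$ and $\mathcal D=\partial_t-(\lambda+u)\partial_\zeta$. Then

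$$\mathcal L=\mathcal D^2-\partial_\zeta(A+\lambda^2)\partial_\zeta+B\cos U=\mathcal L_0+\mathcal B,\qquad \mathcal L_0=\partial_t^2-2\lambda\partial_t\partial_\zeta+L,\tag{18}$$

where

$$\mathcal Bf=-2uf_{t\zeta}-\dot uf_\zeta-\big((A-1-2\lambda u-u^2)f_\zeta\big)_\zeta+(B\cos U-\cos K)f.$$

We write $\mathcal Bf=b(t)\mathbf f$, with $\mathbf f=(f,f_t)$ and $b(t):H^1\times L^2\to H^{-1}$.

Since $\dot q=\mu s(q)$, the function $q(t)$ extends holomorphically to $|\mathrm{Im}\,t|\le2\tau$, with $|\mathrm{Im}\,q|\le\rho$. Here $\tau=\rho_1/\mu$ for a constant $\rho_1>0$. Call an operator function *small* if it is holomorphic and $O(\mu)$ in this strip. By (13), $b$ is small.

Let $D=-i\partial_t$, with spectral variable $\xi$, and let $|||\cdot|||$ be the space-time $L^2$ norm. Pairs such as $\mathbf f$ are measured in $H^1\times L^2$, and a subscript indicates any other spatial norm.

Suppose an operator function $a(t)$ is holomorphic and bounded by $\delta$ in the strip. Suppose also that $0<\omega(\xi)\le e^{\tau|\xi-\xi'|}\omega(\xi')$ for all $\xi,\xi'$. Then

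$$|||\omega(D)\,a\,\psi|||\le C\delta\,|||\omega(D)\psi|||.\tag{19}$$

To see this, let $\Pi_j$ project onto $j\le\tau\xi<j+1$. Shifting the contour gives

$$\Pi_ja\Pi_k=\Pi_je^{\theta D}a(\cdot+i\theta)e^{-\theta D}\Pi_k,\qquad \theta=\pm2\tau.$$

Hence $\|\Pi_ja\Pi_k\|\le\delta e^{2-2|j-k|}$. Between blocks $j$ and $k$, the weight changes by a factor of at most $e^{1+|j-k|}$. Young's inequality now gives (19).

In steps (b) to (d), $f$ vanishes for $t\le0$, and a tilde denotes multiplication by $e^{-\eta t}$. Here $0<\eta\le\xi_0$, where the constant $\xi_0\le1$ is fixed in step (b). We assume for now that the following quantities are finite:

$$X=|||\tilde{\mathbf f}|||,\qquad \mathcal N=|||\tilde F|||+rX.$$

**(b) Low frequencies.** Let $e=s\Phi$, which is $-\mu^{-1}$ times the derivative $\partial_t\Psi_*$ at fixed $x$. Because (2) is autonomous, $\mathcal Le=-s(\mathcal R_q-\mathcal R_\zeta)$, so $\|\mathcal Le\|\le Cr$. By (18), the Wronskian $I=(e,\mathcal Df)-(\mathcal De,f)$ satisfies $\dot I=(e,F)-(\mathcal Le,f)$. Therefore

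$$|||\tilde I|||\le C\eta^{-1}\mathcal N.\tag{20}$$

Write $f=\alpha(t)e+w$ with $w\perp K'$, and put $p=s\dot\alpha$ and $\mathbf z=(p,w,w_t)$. Since $\alpha=(f,K')/(e,K')$, we have $|||\tilde\alpha|||+|||\tilde{\mathbf z}|||\le CX$. Direct calculation gives

$$I=sp\,(\Phi,\Phi)+(e,\mathcal Dw)-(\mathcal De,w),$$

$$\mathcal L(\alpha e)=\partial_t(p\Phi)-\frac ps\,e_t+\frac{2p}s\,\mathcal De+\alpha\mathcal Le.$$

The functions $\Phi-K'$, $e_t$ and $s^{-1}\mathcal De+\lambda K''$ are small, and $(K',w_t)=0$. The definition of $I$ and the equation $P\mathcal Lf=PF$ thus become

$$\begin{aligned}8p+2\lambda(K'',w)&=I/s+b_1\mathbf z,\\ P\mathcal L_0w-2\lambda pK''&=P(F-\alpha\mathcal Le)+b_2\mathbf z+\partial_t(b_3\mathbf z).\end{aligned}\tag{21}$$

Here $b_1$ is small with values in $\mathbb C$, and $b_2,b_3$ are small with values in $H^{-1}_\perp$.

Multiply (21) by $e^{-\eta t}$ and take the Fourier transform in time, so that $\partial_t$ becomes $\nu=\eta+i\xi$. The left side defines a map $\mathbb C\times H^1_\perp\to\mathbb C\times H^{-1}_\perp$. At $\nu=0$, eliminating $p$ leaves the coercive operator

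$$w\mapsto Lw+\tfrac12\lambda^2(K'',w)K''.$$

The map is therefore uniformly invertible for $|\nu|\le3\xi_0$, for some $\xi_0\in(0,1]$ independent of $\epsilon$. We decrease $\sigma_0$ so that $e^{-\tau\xi_0}\le r$, and take

$$\omega(\xi)=\exp\big(-\tau\max(|\xi|-\xi_0,\,0)\big).$$

For $|\xi|\le2\xi_0$ we invert (21) and use (19) and (20). For $|\xi|>2\xi_0$ we use $\omega\le r$. Together these give

$$|||\omega(D)\tilde{\mathbf z}|||\le C\eta^{-1}\mathcal N+C\mu\,|||\omega(D)\tilde{\mathbf z}|||,$$

and the last term is absorbed on the left. Recovering $\alpha$ from $\dot\alpha=p/s$ costs a factor $|\nu|^{-1}\le\eta^{-1}$. Applying (19) again, we obtain

$$|||\omega(D)\tilde{\mathbf f}|||\le C\eta^{-2}\mathcal N.\tag{22}$$

**(c) High frequencies.** Let $\chi$ be the projection onto $\xi>\xi_0$, and put $f_+=\chi\tilde f$. Set

$$\Omega_0=D+i\lambda\partial_\zeta,\qquad \Omega=-i\mathcal D=\Omega_0+iu\partial_\zeta.$$

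Then

$$\mathcal L_\eta:=e^{-\eta t}\mathcal Le^{\eta t}=\mathcal L+2i\eta\Omega+\eta^2,\qquad \mathcal L_0=D^2+L-2D\Omega_0.$$

The operators $\mathcal L$ and $\Omega$ are symmetric for the Hermitian space-time product $\langle\cdot,\cdot\rangle$, which we take linear in its first argument. In particular,

$$\mathrm{Im}\langle\mathcal L_\eta f_+,f_+\rangle=2\eta\langle\Omega f_+,f_+\rangle.$$

In the following combination, the terms containing $\Omega_0$ cancel:

$$\begin{aligned}&\mathrm{Re}\langle\mathcal L_\eta f_+,D^{-1}f_+\rangle+\eta^{-1}\mathrm{Im}\langle\mathcal L_\eta f_+,f_+\rangle\\&\quad=\big\langle(D^2+L+\eta^2)f_+,D^{-1}f_+\big\rangle+2\langle iu\partial_\zeta f_+,f_+\rangle+\mathrm{Re}\big\langle(\mathcal B-2\eta u\partial_\zeta)f_+,D^{-1}f_+\big\rangle.\end{aligned}\tag{23}$$

Since $L\ge0$, $L\ge-\partial_\zeta^2-1$ and $\xi\ge\xi_0$, the first term on the right is at least $C^{-1}Q$, where

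$$Q=|||D^{1/2}f_+|||^2+|||D^{-1/2}f_+|||_{H^1}^2.$$

The other two terms are at most $C\mu Q$ in modulus, by (19) with the weight $(1+|\xi|)^{-1/2}$. As $Q\ge\xi_0|||f_+|||^2$, we find

$$|||f_+|||^2\le C\eta^{-1}X\,|||\mathcal L_\eta f_+|||_{H^{-1}}.\tag{24}$$

The projection $\chi$ commutes with the constant-coefficient part of $\mathcal L_\eta$. Hence

$$\mathcal L_\eta f_+=\chi\tilde F+(1-\chi)b\chi\tilde{\mathbf f}-\chi b(1-\chi)\tilde{\mathbf f}.$$

Let $\omega_1=e^{-\tau(\xi-\xi_0)}$. We estimate the last two terms separately.

- For the second term, apply (19) with $\omega_1$. This weight is at least $1$ for $\xi\le\xi_0$ and equals $\omega$ for $\xi>\xi_0$.
- For the third term, apply (19) with $1/\omega_1$. This weight is at least $1$ for $\xi>\xi_0$ and at most $\omega$ for $\xi\le\xi_0$.

Both terms are thus bounded in $L^2_tH^{-1}$ by $C|||\omega(D)\tilde{\mathbf f}|||$. From (22) and (24),

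$$|||f_+|||^2\le C\eta^{-3}\mathcal NX.\tag{25}$$

**(d) The weighted estimate.** Since $f$ is real, (25) also controls the frequencies $\xi<-\xi_0$. The part of $|||\tilde f|||^2$ with $|\xi|\le\xi_0$ is at most $C\eta^{-2}\mathcal NX$, by (22). Inequality (17) gives $X\le C\eta^{-1}(|||\tilde F|||+|||\tilde f|||)$. Hence

$$X^2\le C\eta^{-2}|||\tilde F|||^2+C\eta^{-5}\mathcal NX,$$

and so $X\le C\eta^{-5}(|||\tilde F|||+rX)$.

Put $\eta_0=\xi_0/T$. For $T\le e^{\sigma/\mu}$, the quantity $\eta_0^{-5}r$ is exponentially small. We conclude that

$$X\le C\eta^{-5}|||\tilde F|||\qquad\text{for }\eta_0\le\eta\le\xi_0,\text{ provided that }X<\infty.\tag{26}$$

**(e) Finiteness of $X$, and proof of (16).** Let $F$ have compact support in time. We first show that $X<\infty$ at $\eta=\xi_0$.

Because $L\ge0$, we have $-\partial_xA\partial_x+B\cos\Psi_*\ge-C\mu$. With $\delta=\mu^{2/3}$, the functional

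$$G=\int\left[f_t^2+Af_x^2+(B\cos\Psi_*+\delta)f^2\right]dx,$$

taken in the $(x,t)$ frame, dominates $\|f_t\|^2+\frac12\delta\|f\|^2$. For fixed $\mu$ it is equivalent to $\|f\|_{\rm e}^2$. Since $|\partial_t\Psi_*|\le C\mu$, once $F$ has vanished we have

$$\dot G\le C(\delta^{1/2}+\mu/\delta)\,G\le C\mu^{1/3}G.$$

This growth rate is smaller than $\xi_0$, as required.

Now suppose that $X<\infty$ at some $\eta\in[\eta_0,\xi_0]$. For $\theta>0$ and $0<\varsigma\le1$, the function $\ell=e^{\varsigma t}/(1+\theta e^{\varsigma t})$ is bounded and satisfies $|\dot\ell|,|\ddot\ell|\le\varsigma\ell$. Apply (26) to $\ell f$, using

$$\mathcal L(\ell f)=\ell F+2\dot\ell\,\mathcal Df+\ddot\ell f.$$

If $\varsigma$ is a small multiple of $\eta_0^5$, the last two terms are absorbed, uniformly in $\theta$. Letting $\theta\to0$ shows that $X<\infty$ at $\eta-\varsigma$. After finitely many steps, (26) applies at $\eta=\eta_0$.

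For zero initial data, cut $F$ off after time $t$. Then (17), the Cauchy–Schwarz inequality and (26) give

$$\|f(t)\|_{\rm e}\le CT^{1/2}\big(|||\tilde F|||+|||\tilde f|||\big)\le CT^6\sup_{[0,t]}\|F\|.$$

For general data, take the homogeneous solution with those data, multiply it by a smooth cutoff that equals $1$ near $t=0$ and vanishes for $t\ge1$, and subtract it from $f$. This leaves zero data and adds a forcing of size $C\|f(0)\|_{\rm e}$. The proof of (16) is complete.

### 4.3. Persistence of the soliton and variation of its parameters

Let $\Psi$ solve (2). The difference $f=\Psi-\Psi_*$ solves (15) with

$$F=-\mathcal R-B\left[\sin(\Psi_*+f)-\sin\Psi_*-f\cos\Psi_*\right],\qquad \|F\|\le r+C\|f\|_{\rm e}^2.$$

Let $T\le e^{\sigma/\mu}$, so that $r\le T^{-13}$, and suppose that $\|f(0)\|_{\rm e}\le T^{-13}$. By (16), the function $W(t)=\sup_{[0,t]}\|f\|_{\rm e}$ satisfies

$$W\le C_2T^{-7}+C_2T^6W^2$$

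on $[0,T]$, for a constant $C_2\ge1$. If $T>4C_2^2$, the value $W=2C_2T^{-7}$ violates this inequality. By continuity, $W<2C_2T^{-7}\le T^{-6}$ throughout. This proves our main result.

**Theorem 2.** *Let $h>\sup V$, and choose either direction of motion. There are $\epsilon_0,\sigma,T_0>0$ such that the following holds for $0<\epsilon<\epsilon_0$. Let $\Psi_*$ be the running kink (8) constructed above, which satisfies (13), started at any position $q(0)$. If*

$$T_0\le T\le e^{\sigma/\sqrt\epsilon}$$

*and a solution of (2) satisfies $\|\Psi-\Psi_*\|_{\rm e}\le T^{-13}$ at $t=0$, then*

$$\|\Psi-\Psi_*\|_{\rm e}\le T^{-6}\qquad\text{for }0\le t\le T.$$

For $T=e^{\sigma/\sqrt\epsilon}$, the kink travels an exponentially long distance through the deformation, with exponentially small error in both shape and position.

By (13), $\Psi_*=K\big((1+\lambda\mu s_0)\zeta\big)+O(\epsilon)$. The laboratory velocity $v$ and the inverse width $m_*$, measured in $z$, are therefore

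$$v=c\pm\frac{\sqrt{\epsilon(h-V(q))}}{2m^2}+O(\epsilon),\qquad m_*=m\left[1\pm\frac c2\sqrt{\epsilon(h-V(q))}\right]+O(\epsilon).\tag{27}$$

When $c\neq0$ and $V$ is not constant, both vary at order $\sqrt\epsilon$. For the sinusoidal deformation (6), averaging $1/s_0$ over one period gives the mean velocity

$$\bar v=c\pm\frac{\pi\sqrt{\epsilon(h+|V_0|)}}{4m^2\,\mathbf K(\varkappa)}+O(\epsilon),\qquad \varkappa^2=\frac{2|V_0|}{h+|V_0|},\tag{28}$$

where $\mathbf K$ is the complete elliptic integral of the first kind. For $h<|V_0|$, Theorem 1 gives $\bar v=c$ instead.

A free kink that arrives from an undeformed part of the chain meets the hypothesis of Theorem 2 automatically. An example of such a deformation is $g=\frac12(1+\tanh x)\cos kx$.

**Corollary 3.** *Suppose also that $|g(x)|\le Ce^{\kappa\,\mathrm{Re}\,x}$ in the strip, for some $\kappa>0$. Take as initial data the exact kink (4), with $u=\sqrt\epsilon\,s_-$ for a fixed $s_->0$, and with $q_0\le-C_3/\sqrt\epsilon$ for a large enough constant $C_3$. For small $\epsilon$:*

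*(i) If $4m^2s_-^2>\sup V$, the solution stays within $e^{-6\sigma/\sqrt\epsilon}$ of a running kink for $0\le t\le e^{\sigma/\sqrt\epsilon}$.*

*(ii) If $4m^2s_-^2<V(q_+)$ for some $q_+$, the kink never reaches $q_+$.*

*Proof.* Let $8+\epsilon h$ be the unperturbed energy of (4), so that $h=4m^2s_-^2+O(\mu)$. Part (ii) follows from Theorem 1.

For (i), we may assume $\kappa\le\frac12$, since $g$ is bounded. Put

$$Y_-=\big(s_-,\ \mu^{-1}[K(\Lambda\zeta)-K(\zeta)]\big).$$

Its second component is odd, hence orthogonal to $K'$. The quantity $\mathcal F(q,\mu,Y_-,0,0)$ vanishes when $g=0$. Because the kink is exponentially localized, this quantity is $O(e^{\kappa\,\mathrm{Re}\,q})$ for the given $g$.

Choose $q_1=-C_3/\mu$ with $e^{\kappa q_1}\le2^{-n}$, and restrict strip $j$ to $\mathrm{Re}\,q<q_1+3\rho-jM\mu$. On these half-strips $Y_0-Y_-=O(\mu)$, and the argument for (12) gives

$$|Y_{j+1}-Y_-|_{j+1}\le\tfrac12|Y_j-Y_-|_j+C2^{-n}.$$

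Thus $Y_{n-1}-Y_-$ and its $q$-derivative are $O(2^{-n})$ for real $q\le q_1$. The initial data are then within $C2^{-n}\le e^{-13\sigma/\mu}$ of $\Psi_*$, and Theorem 2 applies. ∎

### 4.4. The locked soliton to first order

We finally compare with [4]. The deformation there is $y=\sin\zeta$, with $\zeta$ attached to the kink. It solves the wave equation in (1) only if the kink moves with velocity $c$. The situation considered is therefore $g=m\cos x$, with the kink initially at rest at $x=0$.

If $\Gamma<0$, this point is a minimum of $V$. Theorem 1 with $h=V_0$ gives $|q(t)|\le C\sqrt\epsilon$ for all time. The constant velocity shift predicted in [4] therefore does not persist.

For any $\Gamma$, the operator $L$ is invertible on odd functions. The implicit function theorem then gives an exact stationary solution $K+\epsilon Z_1+O(\epsilon^2)$ of (2), with remainder measured in $H^2$, where $Z_1$ is odd and

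$$LZ_1=\beta m^2(gK')'+\gamma g\sin K.$$

This solution travels with laboratory velocity exactly $c$. Multiplying the last equation by $K'$ and integrating over $(0,\infty)$ gives

$$Z_1'(0)=-m\left[\beta m^2(1+J)+\gamma(1-J)\right],\qquad J=\int_0^\infty\sin x\,\mathrm{sech}^2x\,dx.\tag{29}$$

Since $|J|<1$, positive couplings reduce the central slope $2+\epsilon Z_1'(0)+O(\epsilon^2)$. The locked kink thus broadens at first order, while its velocity is unchanged.

## 5. Conclusion

For any bounded analytic strain carried by a weak wave with $c<1$, the potential (5) separates two regimes. A kink between barriers that exceed its energy is carried by the wave forever. Above the barriers there are running kinks, which obey (27) for times $\exp(\sigma/\sqrt\epsilon)$. This replaces the formal first-order description of [4] by a proved one, and corrects its conclusions on velocity and width.

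The longest times require initial data exponentially close to the running kink. Corollary 3 shows that free kinks entering a deformed region have this property. For less well prepared data above the barrier, we have proved only the shorter times of Theorem 2 and the all-time shape stability of Theorem 1. We do not claim that the time scale or the exponents are optimal. As in [4], the action of the kink on the lattice is neglected.
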